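\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{MainAgain}{Theorem~\ref{thm:main}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\sm}{\setminus}

\title{Compactness for algebraic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a part of an infinite matroid has to be inspected in order to
decide whether the matroid is algebraic. The restrictions of size less than $\kappa$
suffice if and only if the cardinal $\kappa$ is $\omega_1$-strongly compact, and this is
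so already in rank~$3$. As a consequence, the algebraic matroids can be characterised by
a set of forbidden minors precisely when such a cardinal exists.
\end{abstract}

\section{Introduction}

Linear dependence in a vector space and algebraic dependence in a field extension are
the two classical sources of infinite matroids. Both produce \emph{finitary} matroids,
in which every dependent set has a finite dependent subset. It is therefore tempting to
expect that the finite parts of a matroid reveal whether it comes from one of these
sources. For linear dependence the expectation is correct.

\begin{theorem}[Wagstaff~\cite{Wagstaff}]\label{thm:linear}
A finitary matroid is linear if and only if each of its finite restrictions is linear.
\end{theorem}

Here and below, the field is not fixed in advance and may depend on the restriction.

What happens for algebraic matroids? Characteristic~$0$ poses no difficulty.
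Ingleton~\cite{Ingleton} showed that a finite matroid that is algebraic in
characteristic~$0$ is linear, so Theorem~\ref{thm:linear} applies. In positive
characteristic the usual compactness argument breaks down, because nothing bounds the
degree of the polynomial that witnesses a given dependence. In fact, a countable
counterexample can be extracted from the work of Evans and Hrushovski~\cite{EH} on
projective planes in algebraically closed fields.\footnote{The finite restrictions of the
projective plane over $\Q(t)$ are linear over $\Q$, and hence algebraic over every field.
By the classification in~\cite{EH}, the whole plane is algebraic only in
characteristic~$0$. Now take the direct sum with the Fano plane, which is algebraic only
in characteristic~$2$. We shall not use this example.}

This leaves open whether the countable restrictions suffice, or those of size at most the
continuum, or indeed those below any fixed cardinal. We know of no earlier result on this
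question, and our aim is to answer it completely.

The answer involves a large cardinal. For an infinite cardinal $\kappa$ and a set
$\Lambda$, write $[\Lambda]^{<\kappa}$ for the set of subsets of $\Lambda$ of size less
than~$\kappa$. A \emph{cone} consists of all members of $[\Lambda]^{<\kappa}$ that contain
some given finite set, and an ultrafilter on $[\Lambda]^{<\kappa}$ is \emph{fine} if it
contains every cone. The cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if for
every set $\Lambda$ there is a fine ultrafilter on $[\Lambda]^{<\kappa}$ that is closed
under countable intersections; see Bagaria and Magidor~\cite{BM}. Our main result is the
following.

\begin{theorem}\label{thm:main}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item a finitary matroid is algebraic whenever all its restrictions of size less
than~$\kappa$ are algebraic;
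\item a matroid of rank~$3$ is algebraic whenever all its restrictions of size less
than~$\kappa$ are algebraic; and
\item $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{theorem}

An $\omega_1$-strongly compact cardinal can exist only if a measurable cardinal does. In
the constructible universe, for instance, no $\kappa$ at all satisfies~(i). We also obtain
two corollaries, which like the theorem are proved in ZFC.

\begin{corollary}\label{cor:minors}
Among the finitary matroids, the algebraic ones can be characterised by a set of
forbidden minors if and only if there is an $\omega_1$-strongly compact cardinal.
\end{corollary}

\begin{corollary}\label{cor:aleph1}
For every prime $p$ there is a matroid of rank~$3$ and size $\aleph_1$ that is not
algebraic, although each of its countable restrictions is algebraic in
characteristic~$p$.
\end{corollary}

Our matroids are partial Dowling geometries, which we define in Section~\ref{sec:defs}.
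In Sections~\ref{sec:def} and~\ref{sec:slopes} we show that an algebraic representation
of such a geometry gives rise to integers, called slopes, that add up along its
three-point lines. Slopes measure inseparability. They are a special case of the
information held by the Lindstr\"om valuation of Bollen, Draisma and
Pendavingh~\cite{BDP}; see also~\cite{BCD,Pendavingh}. We construct them directly from
power series, which lets us do without the group configuration theorem used
in~\cite{EH}. In Section~\ref{sec:eq} we prepare systems of linear equations over $\Z$
that can be solved locally but not globally, and in Section~\ref{sec:main} we turn these
systems into matroids.

The idea of making a matroid express equations that involve the Frobenius map goes back
to Evans and Hrushovski~\cite{EH}. It has been applied to finite matroids by Cartwright
and Varghese~\cite{CV}, who study characteristic sets, and by Boege and
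Yashfe~\cite{BY}, who prove that algebraicity is undecidable.

\section{Algebraic matroids and Dowling geometries}\label{sec:defs}

All our matroids are finitary, and for matroid terminology we refer to
Oxley~\cite{Oxley}. A matroid $M$ on a ground set $E$ is \emph{algebraic over a field
$K$} if there are elements $y_e$, for $e\in E$, in some extension field of $K$ such that
a finite set $X\subseteq E$ is independent exactly when the family $(y_e)_{e\in X}$ is
algebraically independent over~$K$. In that case $e$ lies in the closure of $X$ if and
only if $y_e$ is algebraic over $K(y_x:x\in X)$. We call $M$ \emph{algebraic} if it is
algebraic over some field. Minors of algebraic matroids are algebraic, since the same
elements represent $M/C$ over $K(y_c:c\in C)$.

\medskip
A \emph{table} is a set $S$ with a distinguished element $1$ and a partially defined
product, such that $1s=s1=s$ for all $s\in S$, and such that in an equation $rs=t$ any
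two of $r,s,t$ determine the third. Every group is a table. A subset $S'$ of a table with
$1\in S'$ becomes a table if we keep the equations $rs=t$ with $r,s,t\in S'$.

To a table $S$ we associate a simple matroid $Q(S)$ of rank~$3$. Its elements are
$b_1,b_2,b_3$ together with three copies $s_{12},s_{23},s_{13}$ of every $s\in S$. Its
lines with more than two points are
\begin{itemize}
\item the three \emph{sides} $\{b_i,b_j\}\cup\{s_{ij}:s\in S\}$, where $i<j$; and
\item the sets $\{r_{23},s_{12},t_{13}\}$ with $rs=t$.
\end{itemize}
No two of these sets share more than one point, so they do define a matroid. For a group
$S$ this is the geometry of Dowling~\cite{Dowling}, and partial versions such as ours
appear in K\"uhne and Yashfe~\cite{KY}. Note that $Q(S')$ is a restriction of $Q(S)$
whenever $1\in S'\subseteq S$.

\medskip
Let $k$ be a perfect field of characteristic $p>0$. The monomials $cX^{p^n}$ with
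$c\in k^*$ and $n\in\Z$ form a group $\Mon(k)$ under composition:
\begin{equation}\label{eq:mon}
cX^{p^n}\circ dX^{p^{n'}}=c\,d^{p^n}X^{p^{n+n'}}.
\end{equation}
This group acts by additive maps on every perfect extension field of~$k$. The next lemma
is an instance of Lindstr\"om's representations by $p$-polynomials~\cite{Lindstrom}.

\begin{lemma}\label{lem:rep}
The matroid $Q(\Mon(k))$ is algebraic over $k$.
\end{lemma}
\begin{proof}
Let $x_1,x_2,x_3$ be indeterminates, and work in an algebraic closure of
$k(x_1,x_2,x_3)$. Represent $b_i$ by $x_i$, and $s_{ij}$ by $x_j-s(x_i)$. We have to check
that three points yield a transcendence basis exactly when they are not collinear.
Observe that for distinct $s,s'\in\Mon(k)$ the element $x_i$ is algebraic over
$k(s(x_i)-s'(x_i))$.

It follows that $x_i$ and $x_j$ are algebraic over the representatives of any two points
of the side through $b_i$ and $b_j$. A third point of this side is algebraic over
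$k(x_i,x_j)$, whereas a point outside it supplies the remaining indeterminate. This
settles all triples that have two points on a common side.

Every other triple has the form $\{r_{23},s_{12},t_{13}\}$. Since $r$ is additive, we have
\[
\bigl(x_3-r(x_2)\bigr)+r\bigl(x_2-s(x_1)\bigr)-\bigl(x_3-t(x_1)\bigr)=t(x_1)-(rs)(x_1).
\]
If $rs=t$, this is an algebraic dependence between the three representatives. If
$rs\neq t$, it shows that $x_1$ is algebraic over them, and then so are $x_2$ and~$x_3$.
\end{proof}

\section{Deformations}\label{sec:def}

In this section we prove a partial converse of Lemma~\ref{lem:rep}: if $Q(S)$ is
algebraic, then $S$ embeds in a group of power series. The idea is that keeping $s_{12}$
constant makes $b_2$ locally a function of~$b_1$.

Let $K\subseteq L$ be fields, with $L$ algebraically closed. Denote by $q$ their
\emph{characteristic exponent}, which is the characteristic if that is positive, and $1$
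otherwise. Put
\[
R:=\bigcup_{n\geq 0}L[[T^{1/q^n}]],
\]
and let $\m$ be the ideal of all series without constant term. The ring $R$ is a domain,
every element of $R\sm\m$ is a unit, and every element of $R$ has a unique $q$-th root.
In particular, $g^\alpha$ is defined for all $g\in R$ and all positive
$\alpha\in\Z[1/q]$.

For $f\in R$ and $g\in\m$ let $f\circ g$ be the result of substituting $g$ for $T$
in~$f$. The map $f\mapsto f\circ g$ is an $L$-algebra endomorphism of $R$ that sends $\m$
into~$\m$. Composition makes $\m$ a monoid with identity $T$, and we write $\G$ for the
group of its invertible elements.

A \emph{deformation} is a ring homomorphism $\sigma\colon L\to R$ that fixes $K$
pointwise and satisfies $\sigma(a)-a\in\m$ for all $a\in L$. The inclusion of $L$ in $R$
is a deformation. Moreover, if $\sigma$ is a deformation and $g\in\m$, then
$a\mapsto\sigma(a)\circ g$ is a deformation too. We need two standard facts.

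\begin{lemma}\label{lem:hensel}
Deformations have the following properties.
\begin{enumerate}[\rm (i)]
\item Two deformations that agree on a set $A\subseteq L$ agree on every element that is
algebraic over $K(A)$.
\item If $B$ is a transcendence basis of $L$ over $K$ and $u\in B$, then some deformation
maps $u$ to $u+T$ and fixes all other elements of~$B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The elements on which two deformations $\sigma,\sigma'$ agree form a field
$F\supseteq K$. Let $a$ be algebraic over~$F$. Some power $b=a^{q^n}$ is separable over
$F$, with minimal polynomial $P$ say. Both $\sigma(b)$ and $\sigma'(b)$ are roots of the
polynomial $\sigma P=\sigma'P$. Write $\sigma P=(X-\sigma(b))H$. Modulo $\m$ we have
$H(\sigma'(b))\equiv P'(b)\neq0$, and hence $\sigma'(b)=\sigma(b)$. As $q$-th roots are
unique, we get $\sigma'(a)=\sigma(a)$.

(ii) The prescribed values define a $K$-algebra homomorphism $K[B]\to R$ that is the
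identity modulo~$\m$. It maps non-zero elements to units, so it extends to $K(B)$. By
Zorn's lemma there is a maximal subfield $F$ of $L$ to which it extends as a homomorphism
$\sigma$ that is still the identity modulo~$\m$.

Suppose that $F\neq L$. Then there is an $a\in L\sm F$ that either is separable over $F$
or satisfies $a^q\in F$. Let $P$ be its minimal polynomial. We claim that $\sigma P$ has a
root in $a+\m$. In the first case this is Hensel's lemma, applied in a ring
$L[[T^{1/q^n}]]$ that contains the coefficients of $\sigma P$. In the second case we take
the $q$-th root of $\sigma(a^q)$. Sending $a$ to this root extends $\sigma$ to $F(a)$,
contrary to the maximality of~$F$.
\end{proof}

\begin{lemma}\label{lem:germs}
Let $S$ be a table such that $Q(S)$ is algebraic over $K$. Then, for a suitable field $L$,
there is an injection $\rho\colon S\to\G$ such that $\rho(r)\circ\rho(s)=\rho(t)$
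whenever $rs=t$.
\end{lemma}
\begin{proof}
Fix a representation, and identify every point of $Q(S)$ with the field element that
represents it. Let $L$ be the algebraic closure of $K(b_1,b_2,b_3)$, which contains all
these elements. For a deformation $\sigma$ put
$\varepsilon_i(\sigma):=\sigma(b_i)-b_i$. We first show that
\begin{equation}\label{clm:germ}
\begin{minipage}[c]{0.8\textwidth}\em
for every point $s_{ij}$ there is a $\varphi^{ij}_s\in\G$ such that a deformation
$\sigma$ fixes $s_{ij}$ if and only if
$\varepsilon_j(\sigma)=\varphi^{ij}_s\circ\varepsilon_i(\sigma)$.
\end{minipage}
\end{equation}
The elements $b_i$ and $s_{ij}$ are independent. So Lemma~\ref{lem:hensel}~(ii) provides a
deformation $\sigma_0$ that fixes $s_{ij}$ and has $\varepsilon_i(\sigma_0)=T$. Set
$\varphi:=\varepsilon_j(\sigma_0)$. Given any deformation $\sigma$, consider the
deformation
\[
\sigma'\colon a\mapsto\sigma_0(a)\circ\varepsilon_i(\sigma).
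\]
It fixes $s_{ij}$, it agrees with $\sigma$ on $b_i$, and it satisfies
$\varepsilon_j(\sigma')=\varphi\circ\varepsilon_i(\sigma)$. The sets $\{b_i,s_{ij}\}$ and
$\{b_i,b_j\}$ have the same closure. Hence, by Lemma~\ref{lem:hensel}~(i), $\sigma$ and
$\sigma'$ agree on $s_{ij}$ if and only if they agree on~$b_j$. This is the equivalence
in~\eqref{clm:germ}.

With the roles of $i$ and $j$ exchanged we find a series $\psi\in\m$ such that $\sigma$
fixes $s_{ij}$ if and only if $\varepsilon_i(\sigma)=\psi\circ\varepsilon_j(\sigma)$.
Taking $\sigma=\sigma_0$ gives $\psi\circ\varphi=T$, and symmetrically
$\varphi\circ\psi=T$. Thus $\varphi\in\G$, which proves~\eqref{clm:germ}.

Distinct $s,s'\in S$ have distinct series $\varphi^{12}_s$ and $\varphi^{12}_{s'}$.
Otherwise the deformation $\sigma_0$ chosen for $s_{12}$ would also fix $s'_{12}$. By
Lemma~\ref{lem:hensel}~(i), applied to $\sigma_0$ and the inclusion, it would then fix
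$b_1$, which it does not.

Next, we claim that
\begin{equation}\label{clm:comp}
\varphi^{23}_r\circ\varphi^{12}_s=\varphi^{13}_t\quad\text{\em whenever } rs=t.
\end{equation}
Indeed, $\{b_1,s_{12},r_{23}\}$ is a basis, so some deformation $\sigma$ with
$\varepsilon_1(\sigma)=T$ fixes $s_{12}$ and $r_{23}$. It also fixes $t_{13}$, which lies
in their closure. By~\eqref{clm:germ}, both sides of~\eqref{clm:comp} are then equal to
$\varepsilon_3(\sigma)$.

It remains to normalise. Put $\alpha:=\varphi^{12}_1$ and $\beta:=\varphi^{23}_1$, and
define the injection $\rho$ by $\rho(s):=\alpha^{-1}\circ\varphi^{12}_s$.
Applying~\eqref{clm:comp} to $1s=s$ and to $s1=s$ yields
\[
\varphi^{13}_s=\beta\circ\alpha\circ\rho(s)\qquad\text{and}\qquad
\varphi^{23}_s=\beta\circ\alpha\circ\rho(s)\circ\alpha^{-1}.
\]
With these expressions, \eqref{clm:comp} becomes $\rho(r)\circ\rho(s)=\rho(t)$.
\end{proof}

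\section{Slopes}\label{sec:slopes}

Of the series $\rho(s)$ we shall use little more than the leading term. By a
\emph{subgroup} of a table we mean a subset that contains $1$ and is a group under the
product of the table.

\begin{lemma}\label{lem:slope}
Let $S$ be a table such that $Q(S)$ is algebraic over a field of characteristic
exponent~$q$. Then there is a function $\nu\colon S\to\Z$ with the following properties.
\begin{enumerate}[\rm (i)]
\item If $rs=t$ then $\nu(r)+\nu(s)=\nu(t)$.
\item Let $w$ generate a cyclic subgroup of $S$ whose order $m$ is finite and coprime
to~$q$. Let $g\in S$ and $u\in\Z$ be such that $gw$ and $w^ug$ are defined and equal. Then
$u\equiv q^{\nu(g)}\pmod m$.
\end{enumerate}
\end{lemma}
We call $\nu(s)$ the \emph{slope} of~$s$.

\begin{proof}
If $f,f'\in\m$ have leading terms $cT^\alpha$ and $dT^\beta$, then $f\circ f'$ has leading
term $cd^\alpha T^{\alpha\beta}$. The leading exponent of an element of $\G$ is therefore a
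positive unit of $\Z[1/q]$, that is, a power of~$q$. Take $\rho$ as in
Lemma~\ref{lem:germs}, and write the leading term of $\rho(s)$ as
\[
c(s)\,T^{q^{\nu(s)}},
\]
where we set $\nu(s):=0$ if $q=1$. Then (i) holds.

To prove (ii), let $W$ be the subgroup generated by~$w$. As $W$ is finite, (i) shows that
$\nu$ vanishes on $W$, and so $c\colon W\to L^*$ is a homomorphism. Suppose that its kernel
contains an element $s\neq1$. Since $\rho$ is injective and $\rho(1)=T$, we have
$\rho(s)=T+dT^\alpha+\dots$ for some $d\neq 0$ and $\alpha>1$, where the dots stand for
terms of higher degree. By induction, composing this series $m$ times gives
$T+mdT^\alpha+\dots$. As $m\neq0$ in $L$, this contradicts $s^m=1$.

Thus $\zeta:=c(w)$ has order exactly~$m$. Comparing leading coefficients in
$\rho(g)\circ\rho(w)=\rho(w^u)\circ\rho(g)$, we obtain
$c(g)\,\zeta^{q^{\nu(g)}}=\zeta^uc(g)$, and the congruence follows.
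\end{proof}

As a first application, and since we need it for the case $\kappa=\aleph_0$ of
Theorem~\ref{thm:main}, we give a countable example of rank~$3$.

\begin{theorem}\label{thm:countable}
For every prime $p$ there is a countable group $\Gamma$ such that $Q(\Gamma)$ is not
algebraic, although each of its finite restrictions is algebraic over~$\F_p$.
\end{theorem}
\begin{proof}
Let $k$ be the algebraic closure of $\F_p$, and fix two distinct primes $\ell_1,\ell_2$
other than~$p$. For $\ell\in\{\ell_1,\ell_2\}$, an automorphism $\tau$ of $k$ acts on the
roots of unity of $\ell$-power order by raising them to some $\ell$-adic exponent
$u_\ell(\tau)\in\Z_\ell^*$. The map $u_\ell$ is a continuous homomorphism on the compact
group $\mathrm{Gal}(k/\F_p)$. Its image contains $p$ and is therefore infinite, so all its
fibres have Haar measure zero. Hence we may choose $\tau$ such that neither
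$u_{\ell_1}(\tau)$ nor $u_{\ell_2}(\tau)$ is a rational number. Let
$\Gamma:=k^*\rtimes\langle g\rangle$, where $g$ has infinite order and $gw=\tau(w)g$ for
all $w\in k^*$.

Every finite subset of $\Gamma$ lies in a subgroup $F^*\rtimes\langle g\rangle$, where $F$
is a finite subfield of~$k$. On $F$, the automorphism $\tau$ is the $p^n$-th power map for
some $n\geq1$. So $wg^i\mapsto wX^{p^{ni}}$ embeds this subgroup in $\Mon(F)$. By
Lemma~\ref{lem:rep}, every finite restriction of $Q(\Gamma)$ is algebraic over such a
field $F$, and thus over~$\F_p$.

Now suppose that $Q(\Gamma)$ is algebraic over a field of characteristic exponent $q$, and
pick $\ell\in\{\ell_1,\ell_2\}$ different from~$q$. Lemma~\ref{lem:slope}~(ii) shows that
$u_\ell(\tau)\equiv q^{\nu(g)}$ modulo every power of~$\ell$. Consequently $u_\ell(\tau)$
is the rational number $q^{\nu(g)}$, contrary to the choice of~$\tau$.
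\end{proof}

\section{Equations over the integers}\label{sec:eq}

By Lemma~\ref{lem:slope}, an algebraic representation of $Q(S)$ solves a system of linear
equations over~$\Z$. Here we collect the systems to which this will be applied.
Throughout the section, $\kappa$ is an uncountable cardinal.

Let $A$ be an abelian group and $a\in A$. We call $(A,a)$ a \emph{$\kappa$-obstruction} if
\begin{itemize}
\item[(A1)] every homomorphism $A\to\Z$ maps $a$ to $0$; and
\item[(A2)] every subgroup of size less than $\kappa$ that contains $a$ has a homomorphism
to $\Z$ that maps $a$ to~$1$.
\end{itemize}
The link between such groups and $\omega_1$-strong compactness is well known;
see~\cite{BM,EM} and, in the language of equations, \v Saroch~\cite{Saroch}. We include
the short argument, which is essentially due to \L o\'s. It relies on Specker's
theorem~\cite{Specker} that every homomorphism $\Z^{\mathbb N}\to\Z$ is a finite integer
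combination of coordinate projections.

\begin{lemma}\label{lem:los}
If $\kappa$ is not $\omega_1$-strongly compact then there is a $\kappa$-obstruction.
\end{lemma}
\begin{proof}
Choose $\Lambda$ such that no fine ultrafilter on $I:=[\Lambda]^{<\kappa}$ is closed under
countable intersections. Let $N$ be the subgroup of $\Z^I$ of all functions that vanish on
some cone. Put $A:=\Z^I/N$, and let $a$ be the class of the constant function~$1$.

For (A2), consider a subgroup $B\ni a$ of size less than $\kappa$. Pick a representative
$f_b$ of each $b\in B$, with $f_a=1$. Each of the functions $f_b+f_c-f_{b+c}$ vanishes on
a cone. A union of fewer than $\kappa$ finite sets has size less than $\kappa$, so these
cones have a common member~$i$. Then $b\mapsto f_b(i)$ is the required homomorphism.

For (A1), suppose that $\eta\colon\Z^I\to\Z$ is a non-zero homomorphism that vanishes
on~$N$. Call $X\subseteq I$ \emph{null} if $\eta$ vanishes on all functions whose support
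lies in~$X$. Given $f_0,f_1,\ldots\in\Z^I$ with disjoint supports, apply Specker's theorem
to $(z_n)\mapsto\eta(\sum_n z_nf_n)$. It shows that only finitely many $\eta(f_n)$ are
non-zero, and that $\eta(\sum_nf_n)=\sum_n\eta(f_n)$. Hence there is no infinite family of
disjoint non-null sets, and countable unions of null sets are null.

As $I$ is not null, there is thus a non-null set $X$ that cannot be split into two
non-null sets. The sets $Y\subseteq I$ for which $X\sm Y$ is null form an ultrafilter that
is closed under countable intersections. Complements of cones are null, so this
ultrafilter is fine, which contradicts the choice of~$\Lambda$.
\end{proof}

We need equations of a restricted shape. A system of equations is \emph{sparse} if
\begin{itemize}
\item each equation has the form $x=z$ or $x+y=z$, with distinct variables;
\item no two variables occur together in more than one equation; and
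\item any three variables that pairwise occur together in an equation all occur in a
single equation.
\end{itemize}

\begin{lemma}\label{lem:sparse}
For every $\kappa$-obstruction $(A,a)$ there is a sparse system $\Sigma$, with at most
$|A|$ variables and equations, and a variable $o$ such that
\begin{itemize}
\item[\rm (S1)] $o=0$ in every integer solution of $\Sigma$; and
\item[\rm (S2)] every subsystem of size less than $\kappa$ is solved by some assignment of
integers $n_x\geq2$ to all the variables $x$ of $\Sigma$ in which $n_o=2$.
\end{itemize}
\end{lemma}
\begin{proof}
At first we ignore sparseness. Take a variable $o$, two variables $b^+,b^-$ for each
$b\in A$, and the equation $o+(2a)^-=(2a)^+$. For each pair $(b,c)\in A^2$ put $d:=b+c$,
introduce three new variables $x,y,z$, and add the equations
\[
b^++c^+=x,\qquad b^-+c^-=y,\qquad x+d^-=z,\qquad y+d^+=z.
\]
In any integer solution, $b\mapsto b^+-b^-$ is a homomorphism whose value at $2a$
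is~$o$. So (A1) implies (S1).

Now consider fewer than $\kappa$ of the equations. The pairs to which they belong lie in a
subgroup $B\ni a$ of size less than~$\kappa$. Take $\eta\colon B\to\Z$ as in (A2), and for
each $b\in B$ choose values of $b^+$ and $b^-$ that are at least $2$ and satisfy
$b^+-b^-=\eta(b)$. For each pair in $B^2$ give its three variables the values that solve
its four equations. Give all remaining variables, $o$ among them, the value~$2$. This
proves (S2).

To make the system sparse, replace each equation $x_1+x_2=x_3$, whose variables need not
be distinct, by the seven equations
\[
x_i=x_i',\qquad x_i'=x_i''\qquad(i=1,2,3),\qquad x_1''+x_2''=x_3'',
\]
using six new variables each time. This preserves (S1). It also preserves (S2), because we
may give $x_i'$ and $x_i''$ the value of~$x_i$. Clearly, no two variables now occur together
twice. An old variable occurs only with singly primed ones, and $x_i'$ occurs only with
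$x_i$ and $x_i''$, which do not occur together. So three variables that pairwise occur
together are the doubly primed variables of one equation. The bound on the size holds
because $A$ is infinite, by (A2).
\end{proof}

\section{The compactness theorem}\label{sec:main}

We now come to our main result. Let us recall its statement.

\begin{MainAgain}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item a finitary matroid is algebraic whenever all its restrictions of size less
than~$\kappa$ are algebraic;
\item a matroid of rank~$3$ is algebraic whenever all its restrictions of size less
than~$\kappa$ are algebraic; and
\item $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{MainAgain}

It is easy to write down a table whose slopes must solve a given system $\Sigma$. The
difficulty lies in representing the small restrictions. Different subsystems of $\Sigma$
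call for different solutions, and yet the monomials built from these solutions must always
satisfy exactly the same equations $rs=t$, since a single accidental equation would change
the matroid. The next lemma achieves this by using generic coefficients, and by comparing
slopes through conjugation rather than equality. A similar need to exclude accidental
relations arises, for a different kind of representation, in~\cite{KY}.

\begin{lemma}\label{lem:build}
Let $p$ be a prime, let $\kappa$ be uncountable, and let $(A,a)$ be a
$\kappa$-obstruction. Then there is a table $S$ of size at most $|A|$ such that $Q(S)$ is
not algebraic, although each of its restrictions of size less than $\kappa$ is algebraic
in characteristic~$p$.
\end{lemma}

\begin{proof}
Take $\Sigma$ and $o$ from Lemma~\ref{lem:sparse}. Fix distinct primes $\ell_1,\ell_2>p^2$,
and put $m:=\ell_1\ell_2$. The set $S$ consists of the following symbols:
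\begin{itemize}
\item $w^i$ for $i\in\Z/m\Z$, where $w^0$ is the distinguished element $1$;
\item $g_x$ for each variable $x$;
\item $w^ig_o$ for $i\in\Z/m\Z$, where $w^0g_o$ is the symbol $g_o$;
\item $d_j$ and $h_j$ for each equation $j\in\Sigma$; and
\item $e_j$ for each equation $j$ of the form $x+y=z$.
\end{itemize}
If $j$ has the form $x=z$, we use $e_j$ as another name for~$g_x$. We denote by $W$ the set
of the symbols $w^i$, and by $Wg_o$ the set of the symbols $w^ig_o$. The products in $S$
are these:
\begin{itemize}
\item[(P1)] $1\cdot s=s\cdot1=s$ for all $s\in S$;
\item[(P2)] $w^i\cdot w^{i'}=w^{i+i'}$, \ $w^i\cdot w^{i'}g_o=w^{i+i'}g_o$ \ and \
$w^ig_o\cdot w^{i'}=w^{i+p^2i'}g_o$;
\item[(P3)] $e_j\cdot d_j=h_j$ and $d_j\cdot g_z=h_j$ for each equation $j$ with right-hand
side $z$, and in addition $g_x\cdot g_y=e_j$ if $j$ is $x+y=z$.
\end{itemize}

For $\Sigma'\subseteq\Sigma$, let $S(\Sigma')$ arise from $S$ by omitting the symbols that
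were introduced for equations outside~$\Sigma'$. Let $k$ be an algebraically closed field
of characteristic $p$ with $|k|>|A|$. Most of the work goes into showing that
\begin{equation}\label{clm:embed}
\begin{minipage}[c]{0.8\textwidth}\em
if $|\Sigma'|<\kappa$, there is an injection $\theta\colon S(\Sigma')\to\Mon(k)$ such
that $\theta(r)\theta(s)=\theta(t)$ holds if and only if $r\cdot s=t$ is listed in
{\rm(P1)--(P3)}.
\end{minipage}
\end{equation}

Let $V$ be a $\Q$-vector space with one basis vector $v_x$ for each variable~$x$. The
group $k^*$ is divisible, so it is the direct sum of its torsion subgroup and a $\Q$-vector
space of dimension~$|k|$. Hence it contains a copy of $\Z/m\Z\times V$.
By~\eqref{eq:mon}, we may therefore regard the triples $(i,v,n)\in\Z/m\Z\times V\times\Z$
as forming a subgroup of $\Mon(k)$, with product
\[
(i,v,n)(i',v',n')=(i+p^ni',\;v+p^nv',\;n+n').
\]
We call $i$ the \emph{torsion part}, $v$ the \emph{vector} and $n$ the \emph{height} of the
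triple. Its \emph{support} is the set of variables $x$ for which $v_x$ has a non-zero
coefficient in~$v$.

Choose integers $n_x$ that solve $\Sigma'$ as in (S2). Set
\[
\theta(w^i):=(i,0,0),\qquad\theta(g_x):=(0,v_x,n_x),\qquad\theta(w^ig_o):=(i,v_o,2).
\]
For $j\in\Sigma'$ put $u_j:=v_x$ if $j$ is $x=z$, and $u_j:=v_x+p^{n_x}v_y$ if $j$ is
$x+y=z$. With $\delta_j:=(v_z-u_j)/(p^{n_z}-1)$ we define
\[
\theta(e_j):=(0,u_j,n_z),\qquad\theta(d_j):=(0,\delta_j,0),\qquad
\theta(h_j):=(0,v_z+\delta_j,n_z).
\]
As the $n_x$ solve $j$, this agrees with our convention $e_j=g_x$ for equations $x=z$.
Using $u_j+p^{n_z}\delta_j=v_z+\delta_j$, we see that $\theta$ respects every listed
product of symbols in $S(\Sigma')$. From now on we speak of the torsion part, vector,
height and support of a symbol when we mean those of its image.

The symbols in $W$ have empty support, $g_x$ has support $\{x\}$, and the symbols in $Wg_o$
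have support~$\{o\}$. If $j$ is $x+y=z$, then $e_j$ has support $\{x,y\}$. The support of
$d_j$ and of $h_j$ consists of all variables of $j$, and these two symbols have different
heights. By sparseness, a support of size at least $2$ determines its equation. Thus
\begin{equation}\label{clm:distinct}
\begin{minipage}[c]{0.8\textwidth}\em
two distinct symbols with the same vector and the same height lie both in $W$ or both in
$Wg_o$.
\end{minipage}
\end{equation}
Such symbols have different torsion parts, so $\theta$ is injective.

\medskip
Now assume that $\theta(r)\theta(s)=\theta(t)$. We must show that $r\cdot s=t$ is listed.

Suppose first that one of the factors $r,s$ lies in~$W$. The other factor then has the same
vector and height as~$t$. If it is equal to $t$, the product is listed in (P1). If not, it
is listed in (P2), by~\eqref{clm:distinct}. So we may assume that $r,s\notin W$. Then
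$t\notin W$ as well. Indeed, heights are non-negative, so otherwise $r$ and $s$ would have
height $0$ and opposite vectors. They would thus both be the same symbol $d_j$, which is
impossible as $\delta_j\neq0$.

Hence $r$, $s$ and $t$ have non-empty supports, and each variable that lies in one of these
supports lies in at least two of them. The supports cannot all be singletons, for they
would then be the same set $\{x\}$, and the heights would give $2n_x=n_x$. So one of them,
say $X$, contains two variables of some equation $j\in\Sigma'$. We claim that
\begin{equation}\label{clm:local}
\text{\em all three supports consist of variables of $j$.}
\end{equation}
Otherwise some variable $u$ that does not occur in $j$ lies in both of the other supports.
Each of these is then a singleton or belongs to an equation other than $j$, and so contains
at most one variable of~$j$. Together they cover $X$, so one contains a variable $x$ of
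$j$ and the other a different variable $y$ of~$j$. Now $u,x,y$ pairwise occur together. By
sparseness they occur in a single equation, which can only be~$j$. This contradiction
proves~\eqref{clm:local}.

Let $j$ be $x=z$ or $x+y=z$. For the moment we disregard torsion parts, and accordingly
read every symbol in $Wg_o$ as~$g_o$. By~\eqref{clm:local}, each of $r,s,t$ is one of
\[
d_j,\qquad e_j,\ g_z,\ h_j,\qquad\text{or, if $j$ is $x+y=z$,}\qquad g_x,\ g_y.
\]
The first of these has height $0$, the next three have height $n_z$, and the last two have
heights strictly between $0$ and~$n_z$.

Assume that neither $r$ nor $s$ is~$d_j$. Then both have smaller height than $t$, so $j$ is
$x+y=z$ and $r,s\in\{g_x,g_y\}$. They are distinct, since the supports are not all
singletons. Thus $t$ has support $\{x,y\}$, and $t=e_j$. The coefficient of $v_x$ in the
vector of $\theta(g_y)\theta(g_x)$ is $p^{n_y}\neq1$, so our product is $g_x\cdot g_y=e_j$.

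Assume next that one factor is $d_j$, and call the other one~$f$. Then $f$ and $t$ are
distinct and have the same height. In particular, neither is~$d_j$. One of them has $z$ in
its support, so their common height is $n_z$, and $f,t\in\{e_j,g_z,h_j\}$. With
$P:=p^{n_z}$, the vectors of these three symbols are
\[
v_z-(P-1)\delta_j,\qquad v_z,\qquad v_z+\delta_j.
\]
Their six differences $\pm\delta_j$, $\pm(P-1)\delta_j$, $\pm P\delta_j$ are distinct,
because $P\geq4$. The vector of $t$ minus the vector of $f$ equals $\delta_j$ if $r=d_j$,
and $P\delta_j$ if $s=d_j$. Our product is therefore $d_j\cdot g_z=h_j$ or
$e_j\cdot d_j=h_j$.

In each case we have arrived at a product in (P3). It involves $g_o$ at most once, and its
other symbols have torsion part~$0$. Since $p$ is invertible modulo $m$, the equation
$\theta(r)\theta(s)=\theta(t)$ would fail if this $g_o$ stood for some $w^ig_o$ with
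$i\neq0$. So $r\cdot s=t$ is itself listed, and~\eqref{clm:embed} is proved.

\medskip
Any two of the listed products involve only symbols from $S(\Sigma')$ for some
finite~$\Sigma'$. Hence~\eqref{clm:embed} shows that $S$ is a table. A set of fewer than
$\kappa$ points of $Q(S)$ lies in $Q(S(\Sigma'))$ for some $\Sigma'$ of size less
than~$\kappa$. By~\eqref{clm:embed} and Lemma~\ref{lem:rep}, the restriction to this set is
algebraic over~$k$.

Finally, suppose that $Q(S)$ is algebraic over a field of characteristic exponent $q$, and
let $\nu$ be as in Lemma~\ref{lem:slope}. From (P3) we get $\nu(e_j)=\nu(g_z)$ for every
equation $j$ with right-hand side $z$, and $\nu(g_x)+\nu(g_y)=\nu(e_j)$ if $j$ is $x+y=z$.
So the slopes $\nu(g_x)$ solve $\Sigma$, and (S1) yields $\nu(g_o)=0$. Pick
$\ell\in\{\ell_1,\ell_2\}$ different from $q$, and let $\omega\in W$ have order~$\ell$. By
(P2) we have $g_o\cdot\omega=\omega^{p^2}\cdot g_o$. Lemma~\ref{lem:slope}~(ii) now gives
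$p^2\equiv1\pmod\ell$, which is impossible as $\ell>p^2$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Assume that (iii) fails. If $\kappa=\aleph_0$, then (ii) fails by
Theorem~\ref{thm:countable}. If $\kappa$ is uncountable, it fails by Lemmas~\ref{lem:los}
and~\ref{lem:build}. So (ii) implies (iii).

To see that (iii) implies (i), let $M$ be a finitary matroid on~$E$. Suppose that for each
$i\in[E]^{<\kappa}$ the restriction $M|i$ is represented over a field $K_i$ by elements
$y^i_e$ of an extension field~$L_i$. Put $y^i_e:=0$ for $e\notin i$. Let $\U$ be a fine
ultrafilter on $[E]^{<\kappa}$ that is closed under countable intersections. Form the
ultraproducts $K\subseteq L$ of the fields $K_i\subseteq L_i$, and let $y_e\in L$ be the
class of $(y^i_e)_i$.

Consider a finite set $X\subseteq E$. As $\U$ is fine, almost all $i$ contain~$X$. If
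$(y_e)_{e\in X}$ is a zero of a non-zero polynomial over $K$, then for almost all $i$ the
tuple $(y^i_e)_{e\in X}$ is a zero of a non-zero polynomial over $K_i$, and so $X$ is
dependent.

Conversely, let $X$ be dependent. For each $i\supseteq X$ choose a non-zero polynomial
$P_i$ over $K_i$ that vanishes at $(y^i_e)_{e\in X}$. There are only countably many
possibilities for the set of monomials that occur in~$P_i$. Since $\U$ is closed under
countable intersections, this set is the same for almost all~$i$. The coefficients of the
$P_i$ then define a non-zero polynomial over $K$ that vanishes at $(y_e)_{e\in X}$. Thus
the $y_e$ represent $M$ over~$K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minors}]
If $\kappa$ is $\omega_1$-strongly compact, forbid one copy of each non-algebraic finitary
matroid of size less than~$\kappa$. By Theorem~\ref{thm:main}, and because minors of
algebraic matroids are algebraic, this characterises the algebraic matroids.

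Conversely, assume that some set of forbidden minors characterises them. These minors are
not algebraic, and they all have size less than some infinite cardinal~$\kappa$. Let $M$ be
a non-algebraic matroid of rank~$3$, and let $N$ be a forbidden minor of~$M$. We can obtain
$N$ from $M$ by contracting at most three elements and deleting others. So $N$ is a minor
of a restriction of size less than $\kappa$, and this restriction is not algebraic. Hence
$\kappa$ satisfies (ii) of Theorem~\ref{thm:main}, and is $\omega_1$-strongly compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aleph1}]
Eda~\cite{Eda} constructed, in ZFC, an abelian group $A$ of size $\aleph_1$ that has no
non-zero homomorphism to $\Z$ and in which every countable subgroup is free. A maximal
subgroup of rank~$1$ of $A$ is countable, and hence infinite cyclic. Let $a$ generate it.
Then $a$ is not a proper multiple of any element of~$A$. So in every countable subgroup
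that contains $a$, the coordinates of $a$ with respect to a basis have greatest common
divisor $1$, and some homomorphism to $\Z$ maps $a$ to~$1$. Thus $(A,a)$ is an
$\aleph_1$-obstruction, and Lemma~\ref{lem:build} yields the matroid.
\end{proof}

The tables of Lemma~\ref{lem:build} depend on $p$ through the roots of unity in~$W$. We do
not know whether a single matroid can serve for all primes at once.

\begin{problem}
Is there a non-algebraic finitary matroid each of whose countable restrictions is
algebraic in every positive characteristic?
\end{problem}

\end{document}
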